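\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Assouad}{\dim_{\mathrm{A}}}
\newcommand{\Lower}{\dim_{\mathrm{L}}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\uBoxd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\lBoxd}{\underline{\dim}_{\mathrm{B}}\,}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Dimension growth for sumsets without inverse theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 28A80, secondary: 11B13.}
\keywords{sumset, Assouad dimension, lower dimension, box dimension, uniformly perfect set.}

\begin{abstract}
Fraser, Howroyd and Yu used Hochman's inverse theorem for entropy to show that, outside degenerate cases, $\uBoxd (F_1+F_2)>\uBoxd F_1$ whenever $F_1\subseteq\R$ has Assouad dimension less than $1$ or $F_2\subseteq\R$ has positive lower dimension. They also showed that $\Lower nF\to1$ whenever $\Lower F>0$. We give short, self-contained proofs of these theorems, with explicit bounds. The inverse theorem is replaced by two elementary estimates for Lebesgue measure, one obtained by stretching intervals and the other by cutting a set into two overlapping pieces.
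\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Adding one set to another usually produces something larger than either, and a basic problem is to say when this is guaranteed. We consider it for subsets of the line, with size measured by dimension. Write $F_1+F_2=\{x+y: x\in F_1,\ y\in F_2\}$ for the \emph{sumset}, and $nF=F+\cdots+F$ for the \emph{iterated sumset} with $n$ summands.

Some hypothesis is needed, since examples of K\"orner \cite{Kor} and of Schmeling and Shmerkin \cite{SS} show that the dimension of $nF$ can stay at a fixed value in $(0,1)$ for all $n$. Work of Dyatlov and Zahl \cite{DZ} gives growth for Ahlfors--David regular sets. Fraser, Howroyd and Yu \cite{FHY} found that either half of regularity is enough: it suffices that one summand has holes at every location and scale, or that the other is spread out at every location and scale. The purpose of this note is to prove their results directly, with no entropy and no theorem from additive combinatorics.

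We use the following definitions. For a bounded set $E\subseteq\R$, let $N(E,r)$ count the intervals of the \emph{$r$-mesh} $\{[kr,(k+1)r):k\in\mathbb{Z}\}$ which meet $E$. The \emph{upper and lower box dimensions} $\uBoxd E$ and $\lBoxd E$ are the upper and lower limits of $\log N(E,r)/\log(1/r)$ as $r\to0$. As in \cite{FHY}, each is extended to unbounded sets by taking the supremum over bounded subsets. Put $B(x,R)=[x-R,x+R]$. The \emph{Assouad dimension} $\Assouad F$ is the infimum of those $s\geq0$ for which there is $C>0$ with
\[
N(F\cap B(x,R),r)\leq C(R/r)^s\qquad(x\in F,\ 0<r<R),
\]
and the \emph{lower dimension} $\Lower F$ is the supremum of those $s\geq0$ for which there is $C>0$ with
\[
N(F\cap B(x,R),r)\geq C(R/r)^s\qquad(x\in F,\ 0<r<R<\diam F).
\]
A single point has lower dimension $0$ by convention. To pass to the Hausdorff dimension $\Haus$ at the very end, we use the standard fact that $\Lower E=\Lower\overline{E}\leq\Haus\overline{E}$ for bounded $E$, see \cite{Fr}. This is the only result we quote.

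Lebesgue measure is written $|\cdot|$, and a set is \emph{$r$-separated} if its points are at distance at least $r$ from one another. By using only the even-numbered or only the odd-numbered mesh intervals, one sees that a bounded set $E$ has an $r$-separated subset with at least $N(E,r)/2$ points, and that
\begin{equation}\label{count}
\tfrac12\, rN(E,r)\leq\big|E+[0,r]\big|\leq 2rN(E,r).
\end{equation}

\section{Results}\label{results}

\subsection{Growth of sumsets and iterated sumsets}

The first result says that one addition already increases the upper box dimension. None of the sets in this section is assumed to be bounded or measurable.

\begin{thm}[{\cite[Theorem 2.1]{FHY}}]\label{main1}
Suppose that $F_1,F_2\subseteq\R$ satisfy $0<\uBoxd F_1<1$ and $0<\lBoxd F_2<1$, and that $\Assouad F_1<1$ or $\Lower F_2>0$. Then
\[
\uBoxd(F_1+F_2)>\uBoxd F_1.
\]
\end{thm}

The proof is in Section \ref{main1proof}, where the increase is quantified in \eqref{gainA} and \eqref{gainL}. When the summands coincide, the same proof needs no assumption on the lower box dimension.

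\begin{cor}[{\cite[Corollary 2.2]{FHY}}]\label{sym}
Suppose that $F\subseteq\R$ satisfies $0<\uBoxd F<1$, and that $\Assouad F<1$ or $\Lower F>0$. Then $\uBoxd 2F>\uBoxd F$.
\end{cor}

The second theorem concerns many additions. It is \cite[Theorem 2.6]{FHY} with a rate of convergence included, and is proved in Section \ref{main2proof}.

\begin{thm}\label{main2}
If $F\subseteq\R$ and $\Lower F>0$, then there is $\kappa\in(0,1)$ such that
\[
\Lower nF\geq1-\kappa^n\qquad(n\geq1),
\]
and so $\Lower nF\to1$. Moreover, $\Haus nF\to1$ for every set $F$ containing a closed set of positive lower dimension.
\end{thm}

\subsection{Earlier proofs}

In \cite{FHY} both theorems are derived from Hochman's inverse theorem for entropy \cite{H1}, together with lemmas which translate between entropy and covering numbers. Hochman \cite{H2} used the same tool to obtain closely related results for porous sets. Rossi and Shmerkin \cite{RS} proved versions for $L^q$ dimensions of measures, with consequences for sumsets, from Shmerkin's inverse theorem for $L^q$ norms. We know of no earlier proof of the Assouad dimension case of Theorem \ref{main1} which avoids an inverse theorem.

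For sets of positive lower dimension there is a second route, through thickness, see \cite[Section 5]{RS}. If such a set $F$ is compact, then some $nF$ contains an interval. This follows from a theorem of Astels \cite{As}, and also from the work of Feng and Wu \cite{FW} in $\R^d$, which Kominers \cite{Kom} has recently simplified using the Shapley--Folkman theorem. That conclusion is stronger than $\Haus nF\to1$, and we do not recover it. Combined with the Pl\"unnecke--Ruzsa inequality, discretised as in \cite[Section 3]{SS}, it also gives the lower dimension case of Theorem \ref{main1}, with a bound of the shape \eqref{gainL}. Here Lemma \ref{stretch} takes the place of both the thickness theorem and the Pl\"unnecke--Ruzsa inequality.

\section{Two estimates for the measure of a sumset}\label{tools}

\subsection{Stretching}

The following is a form of uniform perfectness.

\begin{defn}
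Let $c,R>0$. A non-empty set $P\subseteq\R$ is \emph{$(c,R)$-perfect} if $\diam(P\cap B(x,r))\geq cr$ for all $x\in P$ and $0<r\leq R$.
\end{defn}

Call a non-empty set \emph{elementary} if it is a finite union of bounded intervals of positive length. If $A$ is elementary and $P$ is bounded and non-empty, then $A+P$ is elementary, because it is bounded and the lengths of its components are bounded below.

The idea of the first estimate is to lengthen all the components of $A$ by the same proportion. When $P$ is $(c,R)$-perfect, the components of $A+P$ are longer than those of $A$ which generate them, so they grow by a smaller proportion. But $|A|$ can never overtake $|A+P|$, so $|A+P|$ must have started well ahead. The device of growing and merging intervals resembles the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa} in Ginzburg--Landau theory.

\begin{lma}\label{stretch}
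Let $P$ be bounded and $(c,R)$-perfect, and put $\kappa=1/(1+c)$. Then every elementary set $A$ satisfies
\[
\frac{|A+P|}{R}\geq\min\left\{1,\frac{|A|}{R}\right\}^{\kappa}.
\]
\end{lma}

\begin{proof}
Since $|A+P|\geq|A|$, we may assume that $|A|<R$. We may also assume that $A$ is closed, since closing it adds only finitely many points to $A$ and to $A+P$. For an elementary set $X$, let $X^\varepsilon$ be the union of the stretched intervals $J+[0,\varepsilon|J|]$ over the components $J$ of $X$. Then $|X^\varepsilon|\leq(1+\varepsilon)|X|$, with equality if the stretched intervals have disjoint interiors.

Let $I$ be a component of $A$, let $x\in P$, and let $J$ be the component of $A+P$ containing $I+x$. For each $y\in P\cap B(x,|I|)$ the interval $I+y$ meets $I+x$, and so lies in $J$. Hence $|J|\geq(1+c)|I|$, which gives
\[
I+[0,\varepsilon|I|]+x\subseteq J+[0,\kappa\varepsilon|J|].
\]
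Thus $A^\varepsilon+P\subseteq(A+P)^{\kappa\varepsilon}$, and
\begin{equation}\label{slow}
|A^\varepsilon+P|\leq(1+\kappa\varepsilon)|A+P|.
\end{equation}

Fix $\theta>\kappa$, and choose $\eta>0$ so that $1+\kappa\varepsilon\leq(1+\varepsilon)^\theta$ for $0\leq\varepsilon\leq\eta$. Replace $A$ by $A^\varepsilon$, where $\varepsilon\in(0,\eta]$ is as large as possible subject to the stretched components having disjoint interiors and total length at most $R$. This multiplies $|A|$ by exactly $1+\varepsilon$, so by \eqref{slow} it does not increase the ratio $|A+P|/|A|^\theta$.

Repeat this for as long as $|A|<R$. No step creates new components, and each step multiplies $|A|$ by $1+\eta$, merges two components, or makes $|A|=R$. After finitely many steps we therefore reach a set of measure $R$, for which the ratio is at least $R^{1-\theta}$. So the original set satisfies $|A+P|\geq R^{1-\theta}|A|^\theta$, and we let $\theta\to\kappa$.
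\end{proof}

Intersecting with a ball can create isolated points. The following routine chaining construction gets around this.

\begin{lma}\label{local}
If $F$ is $(c,R)$-perfect and $x\in F$, then $F\cap B(x,R)$ has a $(c/8,R)$-perfect subset.
\end{lma}

\begin{proof}
Define an increasing sequence of sets by $P_0=\{x\}$ and $P_{k+1}=F\cap\bigcup_{z\in P_k}B(z,2^{-k-1}R)$, and let $P$ be their union. Summing a geometric series shows that, for each $k$, every point of $P$ is within $2^{-k}R$ of a point of $P_k$. In particular $P\subseteq B(x,R)$. Given $y\in P$ and $0<r\leq R$, choose $k$ with $r/4<2^{-k}R\leq r/2$, and then $z\in P_k$ with $|y-z|\leq r/2$. The set $F\cap B(z,r/8)$ lies in $P_{k+1}\cap B(y,r)$ and has diameter at least $cr/8$.
\end{proof}

\subsection{Cutting}

The second estimate applies to sets with gaps at all scales above $\delta$.

\begin{defn}
Let $M$ be a positive integer and $\delta>0$. A set $A\subseteq\R$ is \emph{$(M,\delta)$-disconnected} if, for every $r\geq\delta$, it is a union of finitely many sets, called \emph{$r$-blocks}, which have diameter at most $Mr$ and lie at distance at least $r$ from one another.
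\end{defn}

The proof adapts the cut used by Hadwiger and Ohmann \cite{HO} for the Brunn--Minkowski inequality. If two pieces of one summand are far apart, then the two pieces of the other may be allowed to overlap, and the overlap is counted twice. To iterate this gain we work with Pl\"unnecke's magnification ratio, see \cite[Section 6.5]{TV}. Inductions on related quantities appear in \cite{MRSZ}.

\begin{lma}\label{cut}
Let $A$ be an $(M,\delta)$-disconnected elementary set, let $q=1+1/(3M)$, and let $p>0$. If $n\geq0$ is an integer and $S$ is a $\delta$-separated subset of an interval $[u,u+(3/2)^n\delta)$, then
\[
\#S\leq(1+q^{-p})^n\left(\frac{|A+S|}{|A|}\right)^p.
\]
\end{lma}

\begin{proof}
Let $K(S)$ be the infimum of $|X+S|/|X|$ over measurable $X\subseteq A$ with $|X|>0$. It is monotone in $S$ and unchanged by translating $S$. We prove the stronger bound $\#S\leq(1+q^{-p})^nK(S)^p$ by induction on $n$. If $n=0$, then $S$ has at most one point and $K(S)=\#S$.

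Let $n\geq1$, put $r=(3/2)^n\delta$, and translate so that $S\subseteq[0,r)$. Write $S^-=S\cap[0,r/3)$, $S^+=S\cap[2r/3,r)$ and $k=\min\{K(S^-),K(S^+)\}$. We claim that
\begin{equation}\label{gain}
|X+S|\geq qk|X|\qquad\text{for all measurable }X\subseteq A.
\end{equation}
Different $r$-blocks have disjoint sumsets with $S$, so we may assume that $X$ lies in one block. Then $X$ is covered by $3M$ closed intervals of length $r/3$, and one of these, say $[t,t+r/3]$, meets $X$ in measure at least $|X|/(3M)$. Hence the sets
\[
X^-=X\cap(-\infty,t+r/3]\qquad\text{and}\qquad X^+=X\cap[t,\infty)
\]
satisfy $|X^-|+|X^+|\geq q|X|$. Since $X^-+S^-\subseteq(-\infty,t+2r/3)$ and $X^++S^+\subseteq[t+2r/3,\infty)$, we get
\[
|X+S|\geq|X^-+S^-|+|X^++S^+|\geq k\big(|X^-|+|X^+|\big)\geq qk|X|,
\]
which is \eqref{gain}.

By \eqref{gain}, one of the sets $S^\pm$, call it $T$, has $K(T)\leq K(S)/q$. Each of $T$ and $S\setminus T$ lies in an interval of the form $[v,v+2r/3)$, so the inductive hypothesis gives
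\[
\#S\leq(1+q^{-p})^{n-1}\big(K(S\setminus T)^p+K(T)^p\big)\leq(1+q^{-p})^nK(S)^p.\qedhere
\]
\end{proof}

\section{Proofs}

It remains to translate the two estimates into statements about dimension. Below, $\delta\in(0,1)$, and $\lesssim$ denotes an inequality up to a factor independent of $\delta$.

\subsection{Proof of Theorem \ref{main1} and Corollary \ref{sym}: one addition}\label{main1proof}

\begin{proof}[The case $\Assouad F_1<1$]
If $F_1$ meets $m\geq2$ consecutive intervals of some mesh, then the definition of Assouad dimension gives $m\leq Cm^s$, with $C$ and $s<1$ fixed. We can therefore fix $m$ for which this never happens.

Let $E\subseteq F_1$ and $G\subseteq F_2$ be bounded and non-empty. For $r\geq\delta$, the maximal runs of intervals of the $2r$-mesh meeting $E$ have length at most $2(m-1)r$ and are at least $2r$ apart. So $A=E+[0,\delta]$ is $(2m,\delta)$-disconnected. Put $q=1+1/(6m)$ and, given $\beta>0$, choose $p=p(m,\beta)$ so large that
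\begin{equation}\label{choice}
1+q^{-p}\leq(3/2)^{\beta/2}.
\end{equation}
Take a $\delta$-separated set $S\subseteq G$ with $\#S\geq N(G,\delta)/2$, and the least $n\geq0$ with $(3/2)^n\delta>\diam G$. Then $(3/2)^n\lesssim\delta^{-1}$ and $A+S\subseteq E+G+[0,\delta]$, so Lemma \ref{cut} and \eqref{count} give
\begin{equation}\label{scale}
N(G,\delta)\lesssim\delta^{-\beta/2}\left(\frac{N(E+G,\delta)}{N(E,\delta)}\right)^p.
\end{equation}
Letting $\delta\to0$ along a sequence which realises $\uBoxd E$, we obtain
\[
\uBoxd(F_1+F_2)\geq\uBoxd(E+G)\geq\uBoxd E+\frac{\lBoxd G-\beta/2}{p}.
\]
Now take $\beta=\lBoxd F_2$. Since $p$ does not depend on $E$ or $G$, taking the supremum over both yields
\begin{equation}\label{gainA}
\uBoxd(F_1+F_2)\geq\uBoxd F_1+\frac{\beta}{2p}.
\end{equation}
For Corollary \ref{sym}, where $F_1=F_2=F$, take $G=E$ in \eqref{scale}. The chosen sequence then realises $\uBoxd G$ as well, so \eqref{gainA} holds with $\beta=\uBoxd F$.
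\end{proof}

\begin{proof}[The case $\Lower F_2>0$]
For any set $F$ with $\Lower F>0$ there is $c>0$ such that
\begin{equation}\label{perfect}
F\text{ is $(c,R)$-perfect whenever }0<R<\diam F.
\end{equation}
Indeed, take $s>0$ and $C$ from the definition of lower dimension, and $c\in(0,1)$ with $Cc^{-s}>2$. For $x\in F$ and $0<r<\diam F$, the set $F\cap B(x,r)$ meets at least three intervals of the $cr$-mesh, so its diameter is at least $cr$.

By \eqref{perfect} and Lemma \ref{local}, $F_2$ contains a bounded $(c/8,R)$-perfect set $P$ for some $c,R>0$. Put $\kappa=1/(1+c/8)$, and let $E\subseteq F_1$ be bounded and non-empty. Apply Lemma \ref{stretch} to $A=E+[0,\delta]$. Using \eqref{count} and $|A|\lesssim1$, we get
\[
\big(\delta N(E,\delta)\big)^\kappa\lesssim\delta N(E+P,\delta).
\]
Hence $1-\uBoxd(E+P)\leq\kappa(1-\uBoxd E)$, and taking the supremum over $E$ gives
\begin{equation}\label{gainL}
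\uBoxd(F_1+F_2)\geq\uBoxd F_1+(1-\kappa)\big(1-\uBoxd F_1\big).
\end{equation}
The last term is positive because $\uBoxd F_1<1$. No assumption on $\lBoxd F_2$ was used, so this case of Corollary \ref{sym} follows too.
\end{proof}

\subsection{Proof of Theorem \ref{main2}: many additions}\label{main2proof}

\begin{proof}
Take $c$ as in \eqref{perfect} and put $\kappa=1/(1+c/8)$. Let $x=x_1+\cdots+x_n$ with $x_i\in F$, and let $0<r<R<\diam nF$. Since $R/n<\diam F$, Lemma \ref{local} provides $(c/8,R/n)$-perfect sets $P_i\subseteq F\cap B(x_i,R/n)$. Their sum lies in $nF\cap B(x,R)$. Put
\[
A_j=[0,r]+P_1+\cdots+P_j,\qquad a_j=\min\{1,n|A_j|/R\}\qquad(0\leq j\leq n).
\]
Then $a_0\geq r/R$, and $a_j\geq a_{j-1}^\kappa$ by Lemma \ref{stretch}. So $a_n\geq(r/R)^{\kappa^n}$, and by \eqref{count},
\[
N(nF\cap B(x,R),r)\geq\frac{|A_n|}{2r}\geq\frac1{2n}\left(\frac Rr\right)^{1-\kappa^n}.
\]
This shows that $\Lower nF\geq1-\kappa^n$, using only \eqref{perfect} and $\diam F>0$.

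For the last assertion we may assume that $F$ is itself closed with $\Lower F>0$. Let $P\subseteq F$ be a set given by Lemma \ref{local}. It is $(c/8,R)$-perfect and $0<\diam P\leq2R$, so it satisfies \eqref{perfect} with constant $c/16$. Thus $\Lower nP\to1$. Since $\overline{P}$ is compact, $\overline{nP}=n\overline{P}\subseteq nF$, and therefore $\Haus nF\geq\Lower nP\to1$.
\end{proof}

\section{Further comments and examples}

For $0<\beta\leq1$ one may take $p=7m\log(5/\beta)$ in \eqref{choice}, because $\log q\geq1/(7m)$ and $\log(3/2)>2/5$. So the increase in \eqref{gainA} is at least
\[
\frac{\beta}{14m\log(5/\beta)},\qquad\beta=\lBoxd F_2,
\]
whenever $F_1$ meets no $m$ consecutive intervals of any mesh.

The gain $1-\kappa=c/(1+c)$ in Lemma \ref{stretch} has the right order as $c\to0$. Let $b\geq4$ be even, and let $C_d\subseteq[0,1]$ consist of the numbers with a base $b$ expansion using only the digits $0,\dots,d-1$, so that $C_d$ has box dimension $\log d/\log b$. Changing a single digit shows that $C_2$ is $(c,1)$-perfect with $c=1/b$. Also $C_{b/2}+C_2=C_{b/2+1}$, so
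\[
\frac{1-\uBoxd(C_{b/2}+C_2)}{1-\uBoxd C_{b/2}}=1-\log_2(1+2c)\geq1-3c.
\]
Taking $A=C_{b/2}+[0,\delta]$ and letting $\delta\to0$, we see that the exponent $\kappa$ cannot be replaced by any number smaller than $1-3c$.

\end{document}
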